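\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{nthm}{Theorem}[section]
\newtheorem{nlemma}[nthm]{Lemma}
\newtheorem{nprop}[nthm]{Proposition}
\newtheorem{ncor}[nthm]{Corollary}
\newtheorem{ncon}[nthm]{Conjecture}
\newtheorem{assumption}[nthm]{Assumption}
\newtheorem{defi}[nthm]{Definition}
\newtheorem{eg}[nthm]{Example}
\newtheorem{remark}[nthm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MY}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
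\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\as}{as}

\begin{document}

\title{Open mirror symmetry from homological mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the relative cyclic homology of a homologically trivial perfect complex $E$ on a smooth projective variety, with the connection introduced by Hugtenburg, is the extension of variations of Hodge structures defined by the Abel-Jacobi normal functions of $ch(E)$. Hence, granting Hugtenburg's relative cyclic open-closed map, homological mirror symmetry implies the extended mirror symmetry of Morrison-Walcher for every null-homologous brane, in every dimension. For the quintic threefold we deduce, unconditionally, that the categorical disk potential of any object with vanishing Chern character solves an inhomogeneous Picard-Fuchs equation with algebraic right-hand side. Cyclic homology leaves the constant term of the normal function undetermined, and we compute this term as well. For an exact Lagrangian in a Weinstein manifold mirror to a toric boundary divisor, it is the Chern-Simons invariant of the flat bundle on the Lagrangian. Here we assume that the fundamental group is torsion-free and satisfies the Farrell-Jones conjecture. We also prove Hugtenburg's conjecture that the relative connection of any $A_\infty$-functor is flat.
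\end{abstract}

\tableofcontents

\section{Introduction}
The formula of Candelas-de la Ossa-Green-Parkes \cite{Can} expresses the counts of rational curves on a quintic threefold $X$ through the periods of its mirror $Y$. In the language of \cite{Mor}, it says that two variations of Hodge structures (VHS) agree. Kontsevich \cite{Kon} proposed to derive this from an equivalence
\begin{equation}\label{eq: HMS}
D^\pi Fuk(X) \simeq \Perf(Y).
\end{equation}
For closed curves of genus $0$ his proposal has been carried out. Ganatra-Perutz-Sheridan \cite{GPS} reduced it to two comparisons: the cyclic homology of $Fuk(X)$ is the quantum VHS, and that of $\Perf(Y)$ is the de Rham VHS. The first was proved for relative Fukaya categories by Ganatra-Sheridan \cite{GS}, and the second by Tu (see \cite[Section~1.5]{GS}). The equivalence \eqref{eq: HMS} is known for the quintic \cite{She15} and for many Batyrev mirror pairs \cite{GHHPS}.

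There is a parallel prediction for disks. Witten \cite{Wit} argued that the superpotential of a Lagrangian brane is the Chern-Simons invariant of its flat bundle, corrected by holomorphic disks. Walcher \cite{Wal} and Morrison-Walcher \cite{MW} identified the mirror quantity as a normal function. Let $L$ be a null-homologous brane with mirror $E$, let $\Gamma$ be a chain bounding the algebraic cycle $ch_2(E)$, and let $T^3$ be the vanishing torus of $Y$. Up to signs and normalisation, the prediction reads
\begin{equation}\label{eq: prediction}
CS(L) + \sum_d OGW_d \, q^{\omega(d)} = (2\pi i)^2 \, \frac{\int_\Gamma \Omega}{\int_{T^3} \Omega}.
\end{equation}
Pandharipande-Solomon-Walcher \cite{PSW} verified the disk terms for the real quintic by localisation. Haney \cite{Han} deduced them from homological mirror symmetry for Lagrangians mirror to certain lines, assuming a cyclic open-closed map. Our aim is to obtain both terms of \eqref{eq: prediction} from homological mirror symmetry, without having to know what the mirror of $L$ is.

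The categorical home of the disk terms was found by Hugtenburg \cite{Hug}. To an object $L$ with $ch(L)=0$ in an $A_\infty$-category $\MC$ over a field $\KK$, he attaches an extension of modules with connection
\begin{equation}\label{eq: extension}
0 \to HC^-_*(\MC) \to HC^-_*(\MC,L) \to \KK[[u]] \to 0,
\end{equation}
called relative cyclic homology. Its expected geometric counterpart is the relative quantum homology $QH_*(X,L)$, which is dual to the construction of Solomon-Tukachinsky \cite{ST}.

\begin{ncon}[{\cite[Conjecture~1.8]{Hug}}]\label{con: OC}
For a null-homologous brane $L$, the cyclic open-closed map $\OC^-$ extends to a morphism of extensions $HC^-_*(Fuk(X),L) \to QH_*(X,L)[[u]]$ which respects the connections.
\end{ncon}

Hugtenburg proves a local version under regularity assumptions. Granting the conjecture, he shows that the Fukaya category of a Calabi-Yau determines the one-point open Gromov-Witten invariants of $L$. To obtain a mirror theorem, one also has to know what \eqref{eq: extension} is on the other side of \eqref{eq: HMS}. Our first result answers this.

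\begin{nthm}\label{thm: comparison}
Let $\KK$ be a field of characteristic $0$ with a non-zero derivation, and let $Y$ be a smooth projective variety over $\KK$. Let $E \in \Perf(Y)$ have $ch(E)=0 \in H^*_{dR}(Y)$. Then $HC^-_*(\Perf(Y),E)$, as an extension with Hodge filtration and connection, is the Baer sum over $p$ of the Abel-Jacobi extensions
\[
0 \to H^{2p-1}_{dR}(Y) \to \MH^p(E) \to \KK \to 0
\]
of the algebraic cycles $ch_p(E)$.
\end{nthm}

The extension $\MH^p(E)$ is recalled in Definition \ref{defi: AJ extension}. Over $\CC$, its class is the normal function of Griffiths. We obtain the open analogue of the theorem of \cite{GPS}:

\begin{nthm}\label{thm: open MS}
Let $X$ be a Calabi-Yau variety for which $\OC^-$ is an isomorphism, and suppose \eqref{eq: HMS} holds with $Y$ smooth and projective over the Novikov field. Let $L$ be any null-homologous brane satisfying Conjecture \ref{con: OC}, and let $E$ be its mirror. Then $QH_*(X,L)$ is isomorphic, as an extension of VHS, to the Baer sum of the $\MH^p(E)$.
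\end{nthm}

For the quintic, the extension \eqref{eq: extension} yields a function $W_L$, which we call the \emph{categorical disk potential} (Definition \ref{defi: potential}). Let $z=z(q)$ be the mirror map, and put $\theta = z\frac{d}{dz}$ and $\varpi_0=\sum_k \frac{(5k)!}{(k!)^5}z^k$. Walcher found that the potential of the real quintic satisfies a Picard-Fuchs equation whose right-hand side is a multiple of $\sqrt z$. An equation of this kind holds for every object.

\begin{nthm}\label{thm: PF}
Let $Fuk(X)$ be the relative Fukaya category of the quintic threefold, and let $L\in D^\pi Fuk(X)$ be any object with $ch(L)=0$. Then
\[
\big(\theta^4-5z(5\theta+1)(5\theta+2)(5\theta+3)(5\theta+4)\big)(\varpi_0 W_L)
\]
is an algebraic function of $z$. If $L$ is a brane satisfying Conjecture \ref{con: OC}, then $W_L=\pm\sum_d OGW_d\,q^{\omega(d)}$ up to an additive constant.
\end{nthm}

We now turn to the constant term of \eqref{eq: prediction}. It is defined using the rational structure on $H^*(Y)$, which is not part of the data \eqref{eq: extension}. Green-Griffiths-Kerr \cite{GGK} showed that such limits of normal functions are regulators on the singular fibre; see also \cite{Elev}. Laporte-Walcher \cite{LW} computed one numerically, found a dilogarithm, and suggested that it comes from Chern-Simons theory on the mirror brane. Jockers-Morrison-Walcher developed this into predictions about hyperbolic Lagrangians, which are discussed in \cite{Han}.

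The constant term lives at the large volume limit, so we use mirror symmetry there. Let $n=2p-1\geq 3$, let $V$ be a smooth projective toric variety of dimension $n+1$, and let $Y_0$ be its toric boundary. Let $M$ be a Weinstein $2n$-manifold with a $\CC$-linear, $\ZZ$-graded equivalence
\begin{equation}\label{eq: wrapped HMS}
\Perf \mathcal W(M)\simeq D^b\Coh(Y_0).
\end{equation}
Suppose the fan of $V$ comes from a regular unimodular star triangulation of a reflexive polytope. Then \eqref{eq: wrapped HMS} holds for a general hypersurface $M\subset(\CC^*)^{n+1}$ with that Newton polytope, by Gammage-Shende \cite{GaSh} and Zhou \cite{Zho}. The open part of the quintic is an example.

Let $L\subset M$ be a closed, connected, exact, graded and spin Lagrangian. A flat bundle $\rho$ of rank $r$ on $L$ has a mirror $E_\rho\in\Perf(Y_0)$ and a Chern-Simons invariant $CS(L,\rho)\in\CC/\QQ(p)$, where $\QQ(p)=(2\pi i)^p\QQ$. Write $E_1$ for the mirror of the trivial line bundle, and put
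\[
E=E_\rho\oplus E_1^{\oplus r}[1].
\]
The line $\Ext^n(E_1,E_1)\cong H^n(L;\CC)$ carries two traces, from Serre duality and from Poincar\'e duality. Let $m\in\CC^*$ be their ratio. It records how the volume forms on the two sides are normalised.

\begin{nthm}\label{thm: constant term}
Suppose that $\pi_1(L)$ is torsion-free and satisfies the $K$-theoretic Farrell-Jones conjecture. The second condition is automatic for $n=3$.
\begin{enumerate}
\item The complex $E$ is homologically trivial, and the Abel-Jacobi invariant of $ch_p(E)$ is
\[
AJ(E)=\pm\, m\cdot CS(L,\rho)\in\CC/\QQ(p).
\]
The number $m$ is rational whenever $CS(L,\rho)\neq0$. Otherwise the formula means $AJ(E)=0$.
\item If $E$ extends over a Calabi-Yau smoothing of $Y_0$, then the normalised chain integral $(2\pi i)^p\int_\Gamma\Omega\big/\int_{T^n}\Omega$ of $ch_p$ of the extension has a branch which is holomorphic at the singular fibre. Its value there is $\pm m\cdot CS(L,\rho)$.
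\end{enumerate}
\end{nthm}

The idea is to lift the Calabi-Yau structure of $D^b\Coh(Y_0)$ from Hochschild homology to algebraic $K$-theory. On the B-side, pairing with this lift computes the Abel-Jacobi invariant. On the A-side, its restriction to $L$ is forced to be a multiple of the fundamental class, up to terms which do not contribute. Example \ref{eg: example} gives a case where both sides are non-zero. Theorems \ref{thm: comparison} and \ref{thm: constant term} together show that the first term of \eqref{eq: prediction} cannot occur without the second:

\begin{ncor}\label{cor: disks}
In Theorem \ref{thm: constant term}, let $M$ be the open part of the quintic, and suppose $CS(L,\rho)\neq0$. Then every extension of $E$ over a base change of the mirror quintic family has non-constant categorical disk potential. An extension exists if $H^2(L;\operatorname{End}\rho)=0$.
\end{ncor}

\begin{remark}
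We do not prove Conjecture \ref{con: OC}. It is used only in Theorem \ref{thm: open MS} and in the last sentence of Theorem \ref{thm: PF}; see also Remark \ref{rem: chain level}. We do not identify the mirror of the real quintic. In Corollary \ref{cor: disks}, the extension of $E$ is constructed on the B-side, and we do not compare it with the deformation of $(L,\rho)$ by a bounding cochain.
\end{remark}

Relative cyclic homology is defined in \cite{Hug} for any $A_\infty$-functor, and flatness of its connection is left open there. The functoriality which we need for Theorem \ref{thm: comparison} also settles this question.

\begin{nthm}[{conjectured in \cite[Conjecture~2.8]{Hug}}]\label{thm: flat}
For every unital $A_\infty$-functor $F$, the relative Getzler-Gauss-Manin connection on $HC^-_*(F)$ is flat.
\end{nthm}

\subsection{Outline}
Section \ref{section: functoriality} shows that the relative connection is functorial and flat, and that \eqref{eq: extension} depends only on the class of $L$ in $K_0$. Section \ref{section: HKR} identifies the relative connection of a pull-back functor with the classical one, and deduces Theorem \ref{thm: comparison}. Section \ref{section: open MS} contains the proofs of Theorems \ref{thm: open MS} and \ref{thm: PF}. The constant term is computed in Section \ref{section: constant term}.

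\section{Functoriality of relative cyclic homology}\label{section: functoriality}
All $A_\infty$-categories and functors are uncurved and strictly unital. Over a field, cohomologically unital ones can be replaced by strictly unital ones \cite[Section~2]{Sei}. Except in Section \ref{section: flatness}, categories are $\ZZ$-graded and linear over a field $\KK$ of characteristic $0$ with a derivation $v\neq0$. We write $CC^-_*(\MC)$ for the normalised negative cyclic complex, with differential $d=b+uB$. The grading is homological, so $u$ has degree $-2$.

\subsection{Commutative squares}
A \emph{lift} of $v$ to $\MC$ is a collection of degree $0$ additive operators $\partial$ on the morphism spaces which satisfy the Leibniz rule over $v$ and kill the units. Given lifts, write $\dot\m=[\partial,\m]$ and $\dot F=[\partial,F]$ for the derivatives of the structure maps and of a functor $F:\MC\to\MD$. Getzler's connection \cite{Ge} is
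\[
\nabla=\partial-u^{-1}b^{1|1}(\dot\m)-B^{1|1}(\dot\m),
\]
where $\partial$ acts on tensors by the Leibniz rule, and the other two operators are linear in $\dot\m$.

Sheridan \cite[Theorem~B.2]{She20} constructs a homotopy $H_F$; see also \cite[Theorem~2.3]{Hug}. We fix its overall sign so that
\begin{equation}\label{eq: homotopy}
\nabla d=d\nabla,\qquad \nabla F_*-F_*\nabla=dH_F+H_Fd.
\end{equation}
We only need the shape of his formula. With Koszul signs, $H_F(a_0[a_1|\dots|a_k])$ is the sum of all terms of three types:
\begin{align}
&u^{-1}\,F\big(\dots,\dot\m(\dots),\dots,a_0,\dots\big)\,[F(\dots)|\cdots|F(\dots)],\label{eq: H1}\\
&u^{-1}\,\m\big(F(\dots),\dots,\dot F(\dots),\dots,F(\dots,a_0,\dots),\dots\big)\,[F(\dots)|\cdots|F(\dots)],\label{eq: H2}\\
&\bfe\,[F(\dots)|\cdots|\dot F(\dots)|\cdots|F(\dots,a_0,\dots)|\cdots].\label{eq: H3}
\end{align}

\begin{remark}
In \cite{She20} the lifts are those which kill a chosen basis. The identities \eqref{eq: homotopy} follow for all lifts. Indeed, any other lifts differ from these by $\KK$-linear operators $N$ killing the units, and the error in \eqref{eq: homotopy} is $\KK$-linear in $N$. On a given tensor it involves finitely many matrix entries of $N$. Choose $t\in\KK$ with $v(t)\neq0$. Replacing a basis vector $b_j$ by $b_j+tb_i$ or by $tb_j$ realises a non-zero multiple of any of the relevant elementary matrices as $N$. So the error vanishes.
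\end{remark}

The relative cyclic homology $HC^-_*(F)$ is the homology of $CC^-_*(\MC)[1]\oplus CC^-_*(\MD)$, with differential and connection
\[
d(\al,\beta)=(-d\al,\ d\beta+F_*\al),\qquad \nabla^F(\al,\beta)=(\nabla\al,\ \nabla\beta+H_F\al).
\]
These are the formulae of \cite[Section~2]{Hug}, after the substitution $\al\mapsto(-1)^{|\al|}\al$.

\begin{defi}
A functor $F$ is \emph{strict} if $F^k=0$ for $k\geq2$, and \emph{horizontal} if in addition $\dot F=0$. A composable pair of functors is \emph{good} if both are strict, or if one of them is horizontal.
\end{defi}

\begin{nlemma}\label{lem: chain rule}
If $F$ is horizontal, then $H_F=0$. If the pair $(G,F)$ is good, then $H_{GF}=H_GF_*+G_*H_F$.
\end{nlemma}
\begin{proof}
The first $F$ in \eqref{eq: H1} has at least two inputs, so these terms vanish for strict functors. The first claim follows.

Suppose $F$ and $G$ are strict. The derivative of $GF$ is $\dot GF+G\dot F$. Substitute this into \eqref{eq: H2} and \eqref{eq: H3}. The first summand gives $H_GF_*$. The second gives $G_*H_F$, since $G$ commutes with $\m$ and preserves units.

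If $F$ is horizontal, the derivative of $GF$ is $\dot GF$, and $F$ commutes with $\dot\m$. Hence $H_{GF}=H_GF_*$ term by term. If $G$ is horizontal, the derivative is $G\dot F$, and $H_{GF}=G_*H_F$ term by term.
\end{proof}

\begin{nlemma}\label{lem: squares}
Suppose $G_2F=F'G_1$, and that both pairs are good. Then $T=(G_{1*},G_{2*})$ induces a map $HC^-_*(F)\to HC^-_*(F')$ which respects the connections.
\end{nlemma}
\begin{proof}
Put $k(\al,\beta)=(-H_{G_1}\al,\,H_{G_2}\beta)$, and write $[d,H]=dH+Hd$. By \eqref{eq: homotopy},
\begin{align*}
(\nabla^{F'}T-T\nabla^F)(\al,\beta)&=\big([d,H_{G_1}]\al,\ [d,H_{G_2}]\beta+(H_{F'}G_{1*}-G_{2*}H_F)\al\big),\\
(dk+kd)(\al,\beta)&=\big([d,H_{G_1}]\al,\ [d,H_{G_2}]\beta+(H_{G_2}F_*-F'_*H_{G_1})\al\big).
\end{align*}
The right-hand sides agree by Lemma \ref{lem: chain rule}, applied to both factorisations.
\end{proof}

Taking $G_1$ and $G_2$ to be identities, we see that for strict $F$ the connection on $HC^-_*(F)$ does not depend on the lifts.

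\subsection{Flatness}\label{section: flatness}
Here we work in the generality of \cite{Hug}. The ground ring is any $R$, the grading may be by $\ZZ/2$, and all derivations are lifted using fixed bases of the morphism spaces. Lemmas \ref{lem: chain rule} and \ref{lem: squares} hold with the same proofs, with Koszul signs for odd derivations.

\begin{nlemma}\label{lem: factorisation}
Any functor $F:\MC\to\MD$ factors as $G\iota$, where $\iota$ is horizontal and $G$ induces an isomorphism on negative cyclic homology.
\end{nlemma}
\begin{proof}
Let $\MC[\epsilon]=\MC\otimes R[\epsilon]/\epsilon^2$, where $\epsilon$ is odd with differential $1$. Its morphism complexes are contractible. Let $\MD'$ have objects $ob\,\MC\sqcup ob\,\MD$. These map to $ob\,\MD$ by $F$ and the identity, which we write as $A\mapsto \bar A$. Set
\[
hom_{\MD'}(A,B)=hom_\MD(\bar A,\bar B)\oplus hom_{\MC[\epsilon]}(A,B),
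\]
where the second summand is zero unless $A$ and $B$ both lie in $\MC$. The operations act on the two summands separately. The projection $P:\MD'\to\MD$ is surjective on objects, and a homotopy equivalence on morphism complexes. The functor $F$ and the inclusion $\MC\subset\MC[\epsilon]$ define a functor $F':\MC\to\MD'$ with $PF'=F$.

For a morphism $x=(y,a+b\epsilon)$ put $s(x)=a$, and define
\[
\Phi^1(x)=x+(F^1(sx),0),\qquad \Phi^k(x_1,\dots,x_k)=(F^k(sx_1,\dots,sx_k),0)\quad\text{for }k\geq2.
\]
As $\Phi^1$ is invertible, there is a unique $A_\infty$-structure $\MD''$ on the same morphism spaces for which $\Phi:\MD''\to\MD'$ is a functor. It is strictly unital, with units $(0,\bfe)$ on objects of $\MC$ and $(\bfe,0)$ on objects of $\MD$. This holds because $\Phi^1$ sends these elements to the units of $\MD'$, and the higher $\Phi^k$ vanish on them.

The linear map $\iota(a)=(0,a)$ satisfies $\Phi\iota=F'$. So $\iota=\Phi^{-1}F'$ is a strict functor $\MC\to\MD''$, and it is horizontal for the direct sum bases. Take $G=P\Phi$.
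\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: flat}]
Lemma \ref{lem: squares}, applied to $G\iota=F\circ id$, gives an isomorphism $HC^-_*(\iota)\cong HC^-_*(F)$ respecting the connections. Since $H_\iota=0$, the connection $\nabla^\iota$ is the direct sum of the two absolute connections on the chain level. Getzler \cite[Section~3]{Ge} gives a null-homotopy $\sigma$ of the absolute curvature by a universal formula in $\m$ and its derivatives. A horizontal functor commutes with any such formula. Hence $(-\sigma,\sigma)$ is a null-homotopy of the curvature of $\nabla^\iota$.
\end{proof}

\subsection{The extension class of an object}
An object $L\in\MC$ defines a horizontal functor $\iota_L:\KK\to\MC$, and $HC^-_*(\MC,L)=HC^-_*(\iota_L)$. Its unit satisfies $d\bfe_L=0$ and $\nabla\bfe_L=0$, and $ch(L)=[\bfe_L]\in HC^-_0(\MC)$. Applying Lemma \ref{lem: squares} to $F\iota_L=\iota_{FL}\circ id$ gives:

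\begin{nlemma}\label{lem: Morita}
A Morita equivalence $F:\MC\to\MD$ induces an isomorphism $HC^-_*(\MC,L)\cong HC^-_*(\MD,FL)$ which respects the connections and the maps to $\KK[[u]]$.
\end{nlemma}

Suppose $ch(L)=0$, say $\bfe_L=d\zeta$. Then $f=(1,-\zeta)\in HC^-_1(\MC,L)$ lifts $1\in\KK[[u]]$, so that $HC^-_*(\MC,L)=HC^-_*(\MC)\oplus\KK[[u]]f$. The lift $f$ is unique up to $HC^-_1(\MC)$. The extension \eqref{eq: extension}, with its connection, is therefore classified by
\[
\delta(L):=[u\nabla f]=-[u\nabla\zeta]\ \in\ HC^-_{-1}(\MC)\big/u\nabla HC^-_1(\MC).
\]

\begin{nlemma}\label{lem: additive}
Let $\MC$ be a pretriangulated dg category. Then $\delta(L)$ depends only on $[L]\in K_0(\MC)$, and does so additively.
\end{nlemma}
\begin{proof}
Let $\mathbb H(\MC)$ be the group of pairs $(\al,\beta)\in CC^-_0(\MC)\oplus CC^-_{-1}(\MC)$ with $d\al=0$ and $u\nabla\al=d\beta$, modulo the pairs $(d\zeta,\,u\nabla\zeta-d\eta)$. The map $\beta\mapsto(0,\beta)$ embeds $HC^-_{-1}/u\nabla HC^-_1$ in $\mathbb H(\MC)$, and sends $\delta(L)$ to $(\bfe_L,0)$. So it suffices to show that $L\mapsto(\bfe_L,0)$ defines a homomorphism on $K_0(\MC)$.

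By \eqref{eq: homotopy}, a functor $F$ acts on $\mathbb H$ by $(\al,\beta)\mapsto(F_*\al,\,F_*\beta+uH_F\al)$. Lemma \ref{lem: chain rule}, applied to $F\iota_L$, gives $H_F\bfe_L=0$. Thus $(\bfe_L,0)$ is sent to $(\bfe_{FL},0)$.

Now consider $\MC\otimes_\QQ\KK$, which is $\KK$-linear through the second factor, with the lift $1\otimes v$. Here $\dot\m=0$, so $\nabla$ kills the chains $\al\otimes1$. The multiplication functor $\MC\otimes_\QQ\KK\to\MC$ then gives homomorphisms
\[
K_0(\MC)\xrightarrow{\ ch\ }HC^-_0(\MC/\QQ)\xrightarrow{\al\mapsto(\al\otimes1,0)}\mathbb H(\MC\otimes_\QQ\KK)\to\mathbb H(\MC).
\]
Their composite sends $[L]$ to $(\bfe_L,0)$.
\end{proof}

The relation between the connection and cyclic homology over a smaller field is familiar in the absolute case; compare \cite{PVV}.

\section{The relative Hochschild-Kostant-Rosenberg map}\label{section: HKR}
\subsection{Pull-back functors}
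Fix dg models of $\Perf(Y)$ which are strictly functorial for pull-back, as in \cite[Section~2]{CHSW}. We recall the following from \cite{Kel,Wei}. For $Y$ smooth and quasi-projective over $\KK$, the mixed complex of $\Perf(Y)$ is joined to $R\Gamma(Y,\bigoplus_i\Omega^i_Y[i])$, with its de Rham differential, by a zigzag of quasi-isomorphisms natural in $Y$. For $Y=\operatorname{Spec}A$, it is given by the Morita equivalence $A\to\Perf(Y)$ and the map
\[
\varepsilon(a_0[a_1|\dots|a_i])=\tfrac1{i!}\,a_0\,da_1\cdots da_i.
\]
Thus $HC^-_j(\Perf Y)\cong\bigoplus_p\mathbb H^{2p-j}(Y,\Omega_Y^{\geq p})$. After fixing a universal sign on each summand, $[\bfe_E]$ corresponds to the de Rham Chern character of $E$.

For a morphism $g:Y\to Y'$, let $H^*_{dR}(Y',Y)$ be the cohomology of the shifted cone of $g^*$ on de Rham complexes. By naturality,
\begin{equation}\label{eq: relative HKR}
\big(HC^-_*(g^*)[u^{-1}]\big)_j\cong\bigoplus_pH^{2p-j+1}_{dR}(Y',Y).
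\end{equation}

\begin{nprop}\label{prop: GM}
For any morphism $g:Y\to Y'$ of smooth quasi-projective varieties, \eqref{eq: relative HKR} identifies the relative connection with the Gauss-Manin connection.
\end{nprop}
\begin{proof}
We first reduce to a closed embedding of affine varieties. By Jouanolou's trick \cite{Jou}, there are torsors under vector bundles $J'\to Y'$ and $J\to Y\times_{Y'}J'$ with affine total spaces. Choose a closed embedding $J\subset\mathbb A^N$, and replace $J'$ by $J'\times\mathbb A^N$. Then $J\to J'$ is a closed embedding lying over $g$.

The map $H^*_{dR}(Y',Y)\to H^*_{dR}(J',J)$ is an isomorphism by homotopy invariance, and it respects the Gauss-Manin connections. By Lemma \ref{lem: squares} it also respects the relative connections. The same lemma allows us to replace the categories of perfect complexes by the coordinate rings. So it is enough to treat a surjection $F:A'\to A$ of smooth $\KK$-algebras.

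By smoothness, $v$ extends to derivations $\partial$ of $A$ and $\partial'$ of $A'$. The difference $\partial F-F\partial'$ is a $\KK$-linear derivation $A'\to A$. It lifts to a derivation of $A'$, since $\Omega^1_{A'/\KK}$ is projective. After correcting $\partial'$ we therefore have $\partial F=F\partial'$.

Use $\partial$ and $\partial'$ as the lifts. They are derivations of the products, so $\dot\m=0$. Moreover $F$ is horizontal, so $H_F=0$. The relative connection is then just the action of $(\partial',\partial)$ on tensors. The map $\varepsilon$ turns this action into the Lie derivative on the cone of $\Omega^*_{A'/\KK}\to\Omega^*_{A/\KK}$. By Cartan's formula, the Lie derivative along a lift of $v$ induces the connecting homomorphism which defines the Gauss-Manin connection \cite{KO}.
\end{proof}

\subsection{The Abel-Jacobi extension}
Let $Y$ be smooth and projective, and let $E\in\Perf(Y)$ have $ch(E)=0$. Every vector bundle is the tensor product of a globally generated bundle and the inverse of a very ample line bundle. Hence there are a product of Grassmannians $\GG$, a morphism $g:Y\to\GG$, and a perfect complex $U$ on $\GG$ defined over $\QQ$, such that
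\[
[E]=[g^*U]\in K_0(Y).
\]
As $\GG$ has no odd cohomology, we have exact sequences
\begin{equation}\label{eq: pair}
0\to H^{2p-1}_{dR}(Y)\to H^{2p}_{dR}(\GG,Y)\to\ker\big(H^{2p}_{dR}(\GG)\to H^{2p}_{dR}(Y)\big)\to0.
\end{equation}
The class $ch_p(U)$ lies in the last term. It belongs to $F^p$, and it is flat for every derivation of $\KK$.

\begin{defi}\label{defi: AJ extension}
The \emph{Abel-Jacobi extension} $\MH^p(E)$ is the pull-back of \eqref{eq: pair} along the map $1\mapsto ch_p(U)$ from $\KK$, with its Hodge filtration and Gauss-Manin connection.
\end{defi}

This is the classical object. Indeed, over $\CC$ the sequence \eqref{eq: pair} is one of mixed Hodge structures. Choose lifts $h$ and $f$ of $ch_p(U)$, with $h\in H^{2p}(\GG,Y;\QQ(p))$ and $f\in F^p$. The class of the extension is
\begin{equation}\label{eq: h minus f}
h-f\in H^{2p-1}(Y;\CC)\big/\big(F^p+H^{2p-1}(Y;\QQ(p))\big).
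\end{equation}
By the description of Deligne cohomology as a cone, this is the pull-back under $g$ of the Deligne Chern character of $U$. It is therefore the Deligne Chern character of $E$, which is the Abel-Jacobi image of $ch_p(E)\in CH^p(Y)_\QQ$ by \cite[Sections~7 and 8]{EV}. We fix the sign of the Abel-Jacobi map by this formula.

\begin{proof}[Proof of Theorem \ref{thm: comparison}]
By degeneration of the Hodge spectral sequence,
\[
HC^-_1(\Perf Y)=\bigoplus_pF^pH^{2p-1}_{dR}(Y),\qquad HC^-_{-1}(\Perf Y)=\bigoplus_pF^{p-1}H^{2p-1}_{dR}(Y),
\]
and $[\bfe_E]=0$. The absolute connection is the Gauss-Manin connection, by the argument of Proposition \ref{prop: GM} for a single variety. What we must show is that
\begin{equation}\label{eq: delta}
\delta(E)=\sum_p[\nabla f_p]\in\bigoplus_pF^{p-1}H^{2p-1}_{dR}(Y)\big/\nabla F^pH^{2p-1}_{dR}(Y),
\end{equation}
where $f_p\in F^pH^{2p}_{dR}(\GG,Y)$ is any lift of $ch_p(U)$.

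By Lemma \ref{lem: additive} we may assume $E=g^*U$. Lemma \ref{lem: squares}, applied to $id\circ\iota_E=g^*\circ\iota_U$, gives a map
\[
HC^-_*(\Perf(Y),E)\to HC^-_*(g^*)
\]
respecting the connections. It extends the natural map on $HC^-_*(\Perf Y)$, which is injective in odd degrees by \eqref{eq: pair}. It sends a lift $f$ of $1$ to a lift $\sum_pf_p$ of $ch(U)$ in $HC^-_1(g^*)=\bigoplus_pF^pH^{2p}_{dR}(\GG,Y)$. By Proposition \ref{prop: GM}, it sends $u\nabla f$ to $\sum_p\nabla f_p$. This proves \eqref{eq: delta}.
\end{proof}

In particular, the isomorphism class of $\MH^p(E)$ does not depend on the choice of $g$ and $U$.

\section{Open mirror symmetry}\label{section: open MS}
\subsection{Extensions of variations of Hodge structures}
Let $\KK$ be the Novikov field, with $v=q\frac d{dq}$.

\begin{proof}[Proof of Theorem \ref{thm: open MS}]
Conjecture \ref{con: OC} and the five lemma identify $QH_*(X,L)[[u]]$ with $HC^-_*(Fuk(X),L)$. Apply Lemma \ref{lem: Morita} to the inclusion of $Fuk(X)$ in its split-closed derived category, and then to \eqref{eq: HMS}. This identifies the extension with $HC^-_*(\Perf(Y),E)$, and Theorem \ref{thm: comparison} finishes the proof.
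\end{proof}

\begin{remark}\label{rem: chain level}
One can say what is being counted without Conjecture \ref{con: OC}. Suppose $\OC^-$ is given on the chain level, with a homotopy $G$ such that $\nabla\OC^--\OC^-\nabla=dG+Gd$. Choose a chain $C$ with $dC=\OC^-(\bfe_L)$. Applying the homotopy relation to $\zeta$, where $d\zeta=\bfe_L$, gives
\[
\OC^-(\delta(L))=[\,uG(\bfe_L)-u\nabla C\,].
\]
In the setting of \cite[Sections~5 and 6.3]{Hug}, the first term counts disks on $L$ with two interior marked points, and the second counts spheres meeting $C$. Their difference is the two-point open invariant. Given \eqref{eq: HMS}, formula \eqref{eq: delta} computes this class for any such pair $(\OC^-,G)$.
\end{remark}

\subsection{Inhomogeneous Picard-Fuchs equations}
The mirror of a brane is only defined over the Novikov field, and need not come from an algebraic family over the $z$-line. The next result shows that this does not matter.

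Let $k\subset\KK$ be fields of characteristic $0$, and let $\theta$ be a derivation of $\KK$ preserving $k$. Let $Y$ be smooth and projective of dimension $n=2p-1\geq3$, and let $\Omega\in H^0(Y,\Omega_Y^n)$. Assume that $Y$ and $\Omega$ are defined over $k$, and let $\mathcal L\in k[\theta]$ be a differential operator with $\mathcal L\Omega=0$ in $H^n_{dR}(Y)$.

Let $E$ be a perfect complex defined over $\KK$, with $ch(E)=0$. Put $\MH=\MH^p(E)$, and let $f\in F^p\MH$ lift $1$. Extend the functional $\langle\Omega,\cdot\rangle$ on $H^n_{dR}(Y)$ to $\widetilde\Omega\in\MH^\vee$ by setting $\widetilde\Omega(f)=0$. Since $\Omega$ pairs trivially with $F^1H^n_{dR}(Y)$, the functional $\widetilde\Omega$ kills $F^1\MH$.

\begin{nprop}\label{prop: algebraic}
Let $h$ be a lift of $1$ with $\nabla_\theta h=0$, defined over any differential extension of $\KK$. Then $\mathcal L\big(\widetilde\Omega(h)\big)$ lies in $\KK$ and is algebraic over $k$.
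\end{nprop}
\begin{proof}
The functional $\mathcal L\widetilde\Omega$ vanishes on $H^n_{dR}(Y)$. It is therefore a multiple $c\in\KK$ of the projection $\MH\to\KK$. As $h$ is flat, $\mathcal L(\widetilde\Omega(h))=c$.

The Gauss-Manin connection on $\MH$ is defined and flat in the direction of all derivations of $\KK$. Let $w\in Der(\KK/k)$. Then $\nabla_w\widetilde\Omega$ vanishes on $H^n_{dR}(Y)$, because $\Omega$ is defined over $k$. It also vanishes on $f$, since by Griffiths transversality $\nabla_wf\in F^{p-1}\MH\subset F^1\MH$. So $\nabla_w\widetilde\Omega=0$.

The bracket $[w,\theta]$ again lies in $Der(\KK/k)$. Flatness and induction on $j$ now give $\nabla_w\nabla_\theta^j\widetilde\Omega=0$ for all $w$ and $j$. Hence $w(c)=0$ for all $w\in Der(\KK/k)$. In characteristic $0$, this means that $c$ is algebraic over $k$.
\end{proof}

Now let $X$ be the quintic threefold. By \cite{She15,GS} and the derived McKay correspondence, \eqref{eq: HMS} holds for the relative Fukaya category, and $\OC^-$ is an isomorphism. Here $Y$ is the smooth mirror quintic, pulled back along the embedding $\CC(z)\subset\KK$ given by the mirror map.

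For an object with $ch(L)=0$, the odd part of \eqref{eq: extension} is an extension $\MH$ of $\KK$ by a VHS of rank $4$. We index the Hodge filtration as on $H^3(Y)$. As the monodromy is maximally unipotent, the flat sections of this VHS over $\KK$ are the complex multiples of a single section $\ga$. We take $\ga$ to be the point class. It spans $\MH/F^1\MH$.

\begin{defi}\label{defi: potential}
Let $h$ be a flat lift of $1$ to $\MH$. We take it over $\KK$ if possible, and over a differential extension otherwise. The \emph{categorical disk potential} is defined by $h\equiv W_L\,\ga$ modulo $F^1\MH$. When $h$ is defined over $\KK$, the function $W_L$ is unique up to an additive constant.
\end{defi}

\begin{proof}[Proof of Theorem \ref{thm: PF}]
By Lemma \ref{lem: Morita} and Theorem \ref{thm: comparison}, $\MH\cong\MH^2(E)$, where $E$ is the mirror of $L$. The operator in the statement annihilates the standard volume form $\Omega$, which is defined over $\CC(z)$. The period $\langle\Omega,\ga\rangle$ is a non-zero solution in $\KK$, and hence a constant multiple of $\varpi_0$. Since $\widetilde\Omega(h)=\langle\Omega,\ga\rangle W_L$, the first claim follows from Proposition \ref{prop: algebraic}.

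Now assume Conjecture \ref{con: OC}. By \cite[Section~6.3]{Hug}, there is a flat lift over $\KK$. It is the sum of a chain bounding $L$, which lies in $F^2$, and classes $h_2\in H_2(X;\KK)$ and $h_0=W_L\ga\in H_0(X;\KK)$. Moreover, $\langle\omega,h_2\rangle=\pm\sum_dOGW_d(\omega)q^{\omega(d)}$ up to a constant. The $H_0$-component of the flatness equation is $q\frac d{dq}W_L=\pm\langle\omega,h_2\rangle$. The second claim follows from the divisor axiom $OGW_d(\omega)=\omega(d)OGW_d$.
\end{proof}

\section{The constant term and Chern-Simons invariants}\label{section: constant term}
In this section we work over $\CC$, and all $K$-groups are tensored with $\QQ$. We keep the notation $n=2p-1$, $V$, $Y_0$, $M$ and $L$ of the introduction. Put $\pi=\pi_1(L)$, and let $c:L\to B\pi$ be the classifying map.

\subsection{Technical setup}
We start with the topology of $Y_0$.

\begin{nlemma}\label{lem: cohomology}
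The odd cohomology of $Y_0$ vanishes in degrees below $n$. For $i\geq0$, the group $H^{n+2i}(Y_0;\QQ)$ is a direct sum of copies of $\QQ(-2i)$. The group $H^n(Y_0;\QQ)$ has rank one.
\end{nlemma}
\begin{proof}
Let $T=V\setminus Y_0$ be the torus. As $V$ has no odd cohomology, $H^j(Y_0)=\ker\big(H^{j+1}_c(T)\to H^{j+1}(V)\big)$ for odd $j$. The group $H^{n+1+k}_c(T)$ is a sum of $\binom{n+1}k$ copies of $\QQ(-k)$. For $k=0$ it maps to zero in $H^{n+1}(V)$, by weights.
\end{proof}

The moment map retracts $Y_0$ onto its non-negative part $\Sigma\cong S^n$. Let $\ga\in H^n(Y_0;\QQ)$ be the pull-back of an integral generator of $H^n(\Sigma)$. Fix a component of $Y_0$, and let $O\cong(\CC^*)^n$ be its open orbit, with coordinates $y_1,\dots,y_n$. Then $\Sigma\cap O=\RR_{>0}^n$. The class $\ga$ is represented by a form with compact support in $O$ which is Poincar\'e dual to a compact torus $T^n$.

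The residue $\Omega_0$ of the standard invariant volume form on $T$ trivialises the dualising sheaf of $Y_0$. On $O$ it equals $\pm\, d\log y_1\cdots d\log y_n$. The Serre duality pairing therefore satisfies
\begin{equation}\label{eq: gamma}
\langle\Omega_0,\ga\rangle=\pm(2\pi i)^{-n}\int_{T^n}\Omega_0=\pm1.
\end{equation}
In particular, $\ga$ also generates the line $H^n(Y_0,\MO)$.

Next we define the mirror objects. Let $A=C_*(\Omega L)$ be the algebra of chains on the based loop space, so that $\Perf\mathcal W(T^*L)\simeq\Perf(A)$ by \cite{Abo}. Viterbo restriction to a neighbourhood of $L$, combined with \eqref{eq: wrapped HMS}, gives a functor
\[
\mathcal V:D^b\Coh(Y_0)\to\Perf(A).
\]
By a theorem of Sylvan \cite{Syl}, $\mathcal V$ is a homological epimorphism. That is, restriction of modules along $\mathcal V$ is fully faithful. A flat bundle $\rho$ is a module over $H_0(A)=\CC\pi$, and its restriction $\mathcal V(-)\otimes_A\rho$ is the module of the brane $(L,\rho)$.

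By \cite[Section~1.2]{BZNP}, the assignment $E\mapsto R\Gamma(Y_0,E\otimes-)$ is an equivalence from $\Perf(Y_0)$ to the category of exact $\CC$-linear functors $D^b\Coh(Y_0)\to\Perf(\CC)$. So we may define $E_\rho\in\Perf(Y_0)$ by
\begin{equation}\label{eq: mirror object}
R\Gamma(Y_0,E_\rho\otimes-)\simeq\mathcal V(-)\otimes_A\rho.
\end{equation}
Full faithfulness gives $\Ext^*(E_\rho,E_\rho)\cong H^*(L;\operatorname{End}\rho)$. Let $\tr:\Ext^n(E_1,E_1)\to H^n(Y_0,\MO)$ be the usual trace, and define $m$ by
\begin{equation}\label{eq: m}
\tr(a)=m\Big(\int_La\Big)\ga\qquad\text{for }a\in H^n(L;\CC).
\end{equation}
As $\Ext^0(E_1,E_1)$ is spanned by the identity, Serre duality shows that $m\neq0$.

Finally, we recall the assembly map $\as:H_i(\pi;\QQ)\to K_i(\CC\pi)$. All that we use about $\pi$ is the following.

\begin{assumption}\label{assumption}
For $k=0$ and $k=n$, the map
\[
\bigoplus_{i+j=k}H_i(\pi;\QQ)\otimes K_j(\CC)\to K_k(\CC\pi),\qquad x\otimes\kappa\mapsto\as(x)\cdot\kappa,
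\]
is surjective.
\end{assumption}

For torsion-free $\pi$, the Farrell-Jones conjecture implies that this map is an isomorphism. The conjecture is known for fundamental groups of $3$-manifolds \cite{BFL} and for hyperbolic groups \cite{BLR}, among others.

Let $\reg:K_n(\CC)\to\Ext^1_{MHS}(\QQ(-p),\QQ)=\CC/\QQ(p)$ be Beilinson's regulator, normalised as a Chern character. It kills products of classes of positive degree, because it is multiplicative and $\Ext^2_{MHS}=0$. We use the $K$-theoretic definition of Chern-Simons invariants.

\begin{defi}
The \emph{Chern-Simons invariant} is $CS(L,\rho)=\reg\big(\rho_*\as(c_*[L])\big)$, where $\rho_*:K_*(\CC\pi)\to K_*(\CC)$ is induced by $-\otimes_{\CC\pi}\rho$.
\end{defi}

Equivalently, $CS(L,\rho)$ is the value on $[L]$ of the secondary Chern character of $\rho$ in $H^n(L;\CC/\QQ(p))$. Its imaginary part is a non-zero multiple of the Borel regulator, which for $n=3$ measures hyperbolic volume; see \cite{Gon}.

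\subsection{A fundamental class in $K$-theory}
Let $x_0,\dots,x_n$ be coordinates on $T$, and consider the boundary map $K_{n+1}(T)\to K_n(\Coh Y_0)$ of the localisation sequence.

\begin{defi}
Let $\xi\in K_n(\Coh Y_0)$ be the boundary of the symbol $\{x_0,\dots,x_n\}$. For $E\in\Perf(Y_0)$, let $\mu(E)\in K_n(\CC)$ be the image of $\xi$ under the functor $R\Gamma(Y_0,E\otimes-)$.
\end{defi}

A monomial change of coordinates changes the symbol only by a sign. In the chart $O\times\mathbb A^1$ of $V$, the formula for the tame symbol therefore gives
\begin{equation}\label{eq: tame}
\xi|_O=\pm\{y_1,\dots,y_n\}.
\end{equation}
We will compute two traces of $\xi$. In each case the answer is known up to a scalar, and \eqref{eq: tame} determines the scalar.

We begin with the regulator. Regard $R\Gamma(Y_0)$ as an object of the derived category of mixed Hodge structures \cite{Bei}. A perfect complex has Chern characters $ch_j(E):\QQ(-j)[-2j]\to R\Gamma(Y_0)$. Since $\Ext^2_{MHS}=0$, the object $R\Gamma(Y_0)$ is the sum of its shifted cohomology groups. If the Betti class of $ch_j(E)$ vanishes, then $ch_j(E)$ lies in $\Ext^1(\QQ(-j),H^{2j-1}(Y_0))$. When this holds for all $j$ we call $E$ \emph{homologically trivial}, and define $AJ(E)\in\CC/\QQ(p)$ by
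\[
ch_p(E)=AJ(E)\,\ga\in\Ext^1(\QQ(-p),H^n(Y_0))=H^n(Y_0;\CC/\QQ(p)).
\]

\begin{nprop}\label{prop: regulator}
Suppose $\chi(E\otimes\mathcal F)=0$ for every coherent sheaf $\mathcal F$ on $Y_0$. Then $E$ is homologically trivial, and $AJ(E)=\pm\reg\mu(E)$.
\end{nprop}
\begin{proof}
Each component of $Y_0$ is a smooth projective toric variety, so its cohomology is spanned by Chern characters. By Hirzebruch-Riemann-Roch and Poincar\'e duality, the Betti class of $ch_j(E)$ vanishes on each component. It thus lies in $W_{2j-1}H^{2j}(Y_0)$, by \cite[Proposition~8.2.5]{Del}. But it is the image of a morphism from $\QQ(-j)$, so it is zero.

We apply Gillet's Riemann-Roch theorem \cite[Theorem~4.1]{Gil} to absolute Hodge cohomology \cite{Bei,Jan}. It provides a transformation $\tau$ from the $K$-theory of coherent sheaves to homology. This transformation commutes with projective push-forward and open restriction, is a module map over $ch$, and is Poincar\'e dual to $ch\cdot Td$ on smooth varieties. The components of $\tau(\xi)$ are morphisms $\tau_i(\xi):R\Gamma(Y_0)\to\QQ(-i)[-n-2i]$. Pushing forward to a point gives
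\[
\reg\mu(E)=\sum_i\pm\,\tau_i(\xi)\circ ch_{p+i}(E).
\]
As $ch_{p+i}(E)$ lies in $\Ext^1(\QQ(-p-i),H^{n+2i}(Y_0))$, the $i$-th term only involves the morphism of Hodge structures $H^{n+2i}(Y_0)\to\QQ(-i)$ induced by $\tau_i(\xi)$. By Lemma \ref{lem: cohomology}, this morphism vanishes unless $i=0$.

For $i=0$ it is evaluation on $\lambda[\Sigma]$, for some $\lambda\in\QQ$. Restrict to the Borel-Moore homology of $O$. By \eqref{eq: tame}, and since $Td(O)=1$, the class $\lambda[\RR^n_{>0}]$ is Poincar\'e dual to $\pm\,d\log y_1\cdots d\log y_n\in H^n(O;\QQ(n))$. Hence $\lambda=\pm1$.
\end{proof}

We now turn to the Dennis trace $D:K_n(\MC)\to HH_n(\MC)$, where Hochschild homology is taken over $\CC$. For a dg category $\MC$, let $\MC^\vee$ be the category of exact functors $\MC\to\Perf(\CC)$. Evaluation of functors induces a pairing $HH_n(\MC)\otimes HH_{-n}(\MC^\vee)\to\CC$. An object $P\in\MC^\vee$ and a class $a\in\Ext^n(P,P)$ define an element $[a]\in HH_{-n}(\MC^\vee)$. For $x\in K_n(\MC)$, put
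\[
t_x(a)=\langle D(x),[a]\rangle.
\]
This is natural: for a functor $\Psi:\MC\to\MD$ and an endomorphism $a$ in $\MD^\vee$, we have $t_{\Psi_*x}(a)=t_x(\Psi^*a)$.

\begin{nlemma}\label{lem: group}
Let $\pi$ be any group, and let $\MC=\Perf(\CC\pi)$. Let $a\in H^n(\pi;\CC)$, viewed as an endomorphism of the trivial module. Then $t_{\as(x)}(a)=\pm\langle a,x\rangle$ for $x\in H_n(\pi;\QQ)$, with a universal sign. Moreover, $t_{x'\cdot\kappa}(a)=0$ for $x'\in K_{n-j}(\CC\pi)$ and $\kappa\in K_j(\CC)$ with $j>0$.
\end{nlemma}
\begin{proof}
The Dennis trace commutes with assembly \cite{LR}. So $D(\as(x))$ is the image of $x$ under the standard inclusion $H_n(\pi;\CC)\to HH_n(\CC\pi)$. Up to sign, pairing with $[a]$ is the map $HH_n(\CC\pi)\to HH_n(\CC\pi,\CC)=H_n(\pi;\CC)$ induced by the augmentation, followed by $a$. The first of these maps is left inverse to the inclusion, which gives the first claim. The second holds because $D$ is multiplicative and $D(\kappa)\in HH_j(\CC)=0$.
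\end{proof}

\begin{nprop}\label{prop: Dennis}
For every $E\in\Perf(Y_0)\simeq D^b\Coh(Y_0)^\vee$ and $a\in\Ext^n(E,E)$, we have $t_\xi(a)\,\ga=\pm\tr(a)$. The sign does not depend on $E$ or $a$.
\end{nprop}
\begin{proof}
By \cite{Kel}, the Hochschild homology of $\Perf(Y_0)$ is the hypercohomology of the sheaf of Hochschild complexes of $\MO$. As $\dim Y_0=n$, projection to the zeroth homology sheaf gives an isomorphism $HH_{-n}(\Perf Y_0)\cong H^n(Y_0,\MO)$. It sends $[a]$ to $\tr(a)$. Both sides of the claim are thus linear functions on a one-dimensional space. It suffices to check one case in which they are non-zero.

Take $E=\MO_y$ with $y=(1,\dots,1)\in O$. The corresponding functor is restriction to $\Perf(O)=\Perf(\CC[\ZZ^n])$, followed by tensoring with the trivial module. Let $a$ be a generator of $H^n(\ZZ^n;\ZZ)\subset\Ext^n(\MO_y,\MO_y)$. As assembly is multiplicative, $\{y_1,\dots,y_n\}$ is the assembly of a generator of $H_n(\ZZ^n;\ZZ)$. So $t_\xi(a)=\pm1$, by \eqref{eq: tame} and Lemma \ref{lem: group}. On the other hand, the Koszul resolution of $\MO_y$ gives
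\[
\langle\Omega_0,\tr(a)\rangle=\pm\operatorname{Res}_y\frac{\Omega_0}{(y_1-1)\cdots(y_n-1)}=\pm1.
\]
Hence $\tr(a)=\pm\ga$, by \eqref{eq: gamma}.
\end{proof}

\subsection{Restriction to the Lagrangian}
\begin{proof}[Proof of Theorem \ref{thm: constant term}(1)]
Let $\Psi:D^b\Coh(Y_0)\to\Perf(\CC\pi)$ be the composite of $\mathcal V$ with $-\otimes_A\CC\pi$. By \eqref{eq: mirror object}, the functor $R\Gamma(Y_0,E\otimes-)$ acts on $K$-theory as $(\rho_*-r\,1_*)\circ\Psi_*$, where $1$ is the trivial representation.

By Assumption \ref{assumption}, $K_0(\CC\pi)$ is spanned by the free module, which is killed by $\rho_*-r\,1_*$. So $E$ satisfies the hypothesis of Proposition \ref{prop: regulator}. It is homologically trivial, and
\begin{equation}\label{eq: AJ as reg}
AJ(E)=\pm\reg\big((\rho_*-r\,1_*)\Psi_*\xi\big).
\end{equation}
Using Assumption \ref{assumption} again, write
\[
\Psi_*\xi=\as(x)+\eta+[\CC\pi]\cdot\kappa,
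\]
where $x\in H_n(\pi;\QQ)$ and $\kappa\in K_n(\CC)$, and $\eta$ is a sum of products $\as(x')\cdot\kappa'$ in which both factors have positive degree.

The maps $\rho_*$ and $1_*$ are $K_*(\CC)$-linear. So the last summand is killed by $\rho_*-r\,1_*$. The image of $\eta$ is a sum of products of classes of positive degree, and is killed by $\reg$. Finally $1_*\as(x)=0$, because $1_*$ is induced by the map from $\pi$ to the trivial group. Thus \eqref{eq: AJ as reg} becomes
\[
AJ(E)=\pm\reg\big(\rho_*\as(x)\big).
\]

It remains to find $x$. The functor $\Psi^*$ sends the trivial module to $E_1$, and acts on its endomorphisms by $c^*:H^n(\pi;\CC)\to H^n(L;\CC)$. For $a\in H^n(\pi;\CC)$, Lemma \ref{lem: group}, Proposition \ref{prop: Dennis} and \eqref{eq: m} give
\[
\pm\langle a,x\rangle=t_{\Psi_*\xi}(a)=t_\xi(c^*a)=\pm\,m\int_Lc^*a,
\]
with signs independent of $a$. Hence $x=\pm m\,c_*[L]$ in $H_n(\pi;\CC)$. If $c_*[L]\neq0$, then $m$ is rational because $x$ is, and $AJ(E)=\pm m\,CS(L,\rho)$. If $c_*[L]=0$, then both $AJ(E)$ and $CS(L,\rho)$ vanish.
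\end{proof}

\subsection{Limits of normal functions}
By a \emph{Calabi-Yau smoothing} we mean a flat projective family $\MY\to S$ over a smooth connected curve, with fibre $Y_0$ over $0\in S$, whose other fibres $Y_s$ are smooth with trivial canonical bundle. The total space may be singular. That limits of normal functions can be computed on the central fibre is a principle due to \cite{GGK}. In our situation it has a short direct proof.

\begin{proof}[Proof of Theorem \ref{thm: constant term}(2)]
Let $\E\in\Perf(\MY)$ extend $E$. As in Section \ref{section: HKR}, write $[\E]=[g^*U]$ for a morphism $g:\MY\to\GG$. Choose a small disk $\Delta$ around $0$ such that $\MY_\Delta$ deformation retracts onto $Y_0$. Then $H^n(\MY_\Delta;\QQ)=\QQ\ga$.

Every fibre has $h^n(\MO)=1$, and $\ga$ generates $H^n(Y_0,\MO)$. By Grauert's theorem, after shrinking $\Delta$ we have $H^n(\MY_\Delta,\MO)=\MO(\Delta)\,\ga$.

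Since $E$ is homologically trivial, $ch_p(U)$ has a lift $h\in H^{n+1}(\GG,\MY_\Delta;\QQ(p))$. The sheaf $\MO_\GG$ has no higher cohomology, so the inclusion $\QQ(p)\subset\MO$ induces a map
\[
H^{n+1}(\GG,\MY_\Delta;\QQ(p))\to H^{n+1}(\GG,\MY_\Delta;\MO)\cong H^n(\MY_\Delta,\MO).
\]
Write the image of $h$ as $W\ga$, where $W$ is a holomorphic function on $\Delta$.

For any $s\in\Delta$, choose a lift $f_s\in F^pH^{n+1}(\GG,Y_s;\CC)$ of $ch_p(U)$. The fibre $Y_s$ is smooth or has normal crossings. In both cases the map from cohomology with coefficients in $\CC$ to cohomology with coefficients in $\MO$ is the projection to $Gr^0_F$. It therefore kills $f_s$, and
\begin{equation}\label{eq: W}
h|_s-f_s\equiv W(s)\,\ga\pmod{F^1H^n(Y_s)}.
\end{equation}
For $s\neq0$, the left-hand side represents the normal function, by \eqref{eq: h minus f}. Pairing with a volume form shows that $W$ is a branch of $\pm(2\pi i)^p\int_\Gamma\Omega\big/\int_{T^n}\Omega$. For $s=0$, the left-hand side represents the class $ch_p(E)\in\Ext^1(\QQ(-p),H^n(Y_0))$, and $F^1H^n(Y_0)=0$. So $W(0)=AJ(E)$ in $\CC/\QQ(p)$, and part (1) applies.
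\end{proof}

For the quintic, $V$ is a crepant resolution of $\mathbb P^4/(\ZZ/5)^3$, and the mirror quintic family is an anticanonical pencil through $Y_0$. The following monodromy argument ties the constant term to the remaining terms.

\begin{nlemma}\label{lem: rigidity}
Let $\MY\to S$ be a base change of the mirror quintic family, and let $W$ be as above. If $W$ is constant, then $W\in\QQ(2)$.
\end{nlemma}
\begin{proof}
Suppose $W=\lambda$. By \eqref{eq: W}, we have $\widetilde\Omega(h-\lambda\ga)=0$ on the punctured disk. Continue this identity along a loop in $S\setminus\{0\}$. The functional $\widetilde\Omega$ is single-valued. The section $\ga$ returns as a rational class $\ga'$, and $h$ returns as $h+\beta$ with $\beta\in H^3(Y_s;\QQ(2))$. So the flat section $\beta-\lambda(\ga'-\ga)$ pairs to zero with $\Omega$, and hence with all derivatives of $\Omega$. These span $H^3$ at a general point, so $\beta=\lambda(\ga'-\ga)$.

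The period $\varpi_0$ has a logarithmic singularity at the conifold point, so $\ga$ has an infinite orbit under the monodromy group of the mirror quintic. The loops in $S\setminus\{0\}$ give a subgroup of finite index. Hence $\ga'\neq\ga$ for some loop, and $\lambda\in\QQ(2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: disks}]
By Theorem \ref{thm: constant term}, $W(0)\notin\QQ(2)$. So $W$ is not constant, by Lemma \ref{lem: rigidity}. The section $h$ is flat and single-valued. As the Gauss-Manin connection has regular singularities, $h$ is defined over the field of Laurent series at $0\in S$. By \eqref{eq: W} and Theorem \ref{thm: comparison}, $W$ is the categorical disk potential of $\E$, up to a non-zero factor and an additive constant. This proves the first claim.

If $H^2(L;\operatorname{End}\rho)=0$, then its summand $H^2(L;\CC)$ vanishes too. So $E_\rho$ and $E_1$ have no self-extensions in degree $2$ or in negative degrees. Lieblich's stack of complexes on the family \cite{Lie} is then smooth over the base at both objects. Hence both extend over an \'etale neighbourhood of $0$, and the extensions are perfect after shrinking it.
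\end{proof}

We finish with a Lagrangian, in the open part of a compact Calabi-Yau threefold, for which the invariant in Theorem \ref{thm: constant term}(1) is non-zero.

\begin{eg}\label{eg: example}
Consider the reflexive polytope $Q=\{(a,b)\in\RR^3\times\RR:|a_i|\leq1-b\leq2\}$. In each orthant of $a$, cut it along the integer level sets of the functions $|a_i|$ and $1-b$, and of their differences. This is the alcove triangulation of type $A$, so it is unimodular. It is regular on all of $Q$: take the standard convex function on each orthant and add a large multiple of $\sum|a_i|$. The cones over its boundary simplices form the fan of a smooth projective toric variety $V$. So \eqref{eq: wrapped HMS} holds for a general hypersurface $M$ with Newton polytope $Q$.

Write $x_j=e^{it_j}$, and define a Laurent polynomial
\[
P(x)=(2-\cos t_1+\cos t_2)(2-\cos t_2+\cos t_3)(2-\cos t_3+\cos t_1).
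\]
On the unit torus $T^3$ we have $0\leq P\leq8$. The zero set of $P$ consists of three disjoint straight circles, one in each coordinate direction, and their complement is that of the Borromean rings. For small $\epsilon>0$, the Laurent polynomial
\[
w^{-1}\big((w-3)^2-P(x)+\epsilon\big)
\]
has its exponents in $Q$, and is real for the involution $(x,w)\mapsto(1/\bar x,\bar w)$. Its real zero locus $L\subset T^3\times\RR_{>0}$ is the double of $\{P\geq\epsilon\}$, that is, of the exterior of the Borromean rings. This locus persists under a small general real perturbation with Newton polytope $Q$. Let $M$ be the resulting hypersurface.

Choose the Liouville form using an invariant plurisubharmonic function. It then vanishes on $L$, so $L$ is exact. The residue volume form has constant phase on $L$, so $L$ is graded. As $L$ is an orientable aspherical $3$-manifold, it is spin and $\pi$ is torsion-free.

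The manifold $L$ has hyperbolic pieces. By Derbez-Liu-Wang \cite{DLW}, some finite cover $\widetilde L$ therefore carries a $PSL_2(\CC)$-representation $\sigma$ of non-zero volume. Let $\rho$ be the push-forward of $\operatorname{Ad}\sigma$ to $L$. Then $CS(L,\rho)=CS(\widetilde L,\operatorname{Ad}\sigma)$ has non-zero imaginary part. So $AJ(E)\neq0$, and the homologically trivial class $[E_\rho]-r[E_1]$ has infinite order in $K_0(\Perf Y_0)$. We make no claim that this $E$ extends over a smoothing.
\end{eg}

\begin{thebibliography}{99}
\bibitem{Abo} M. Abouzaid, \emph{A cotangent fibre generates the Fukaya category}, Adv. Math. 228 (2011).
\bibitem{BFL} A. Bartels, F. T. Farrell, W. L\"uck, \emph{The Farrell-Jones conjecture for cocompact lattices in virtually connected Lie groups}, J. Amer. Math. Soc. 27 (2014).
\bibitem{BLR} A. Bartels, W. L\"uck, H. Reich, \emph{The $K$-theoretic Farrell-Jones conjecture for hyperbolic groups}, Invent. Math. 172 (2008).
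\bibitem{Bei} A. Beilinson, \emph{Notes on absolute Hodge cohomology}, Contemp. Math. 55 (1986).
\bibitem{BZNP} D. Ben-Zvi, D. Nadler, A. Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. 19 (2017).
\bibitem{Can} P. Candelas, X. de la Ossa, P. Green, L. Parkes, \emph{A pair of Calabi-Yau manifolds as an exactly soluble superconformal theory}, Nuclear Phys. B 359 (1991).
\bibitem{CHSW} G. Corti\~nas, C. Haesemeyer, M. Schlichting, C. Weibel, \emph{Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of Math. 167 (2008).
\bibitem{Elev} P. L. del Angel, C. Doran, J. Iyer, M. Kerr, J. Lewis, S. M\"uller-Stach, D. Patel, \emph{Specialization of cycles and the $K$-theory elevator}, arXiv:1704.04779.
\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem{DLW} P. Derbez, Y. Liu, S. Wang, \emph{Chern-Simons theory, surface separability, and volumes of 3-manifolds}, J. Topol. 8 (2015).
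\bibitem{EV} H. Esnault, E. Viehweg, \emph{Deligne-Beilinson cohomology}, in Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988.
\bibitem{GaSh} B. Gammage, V. Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. 229 (2022).
\bibitem{GHHPS} S. Ganatra, A. Hanlon, J. Hicks, D. Pomerleano, N. Sheridan, \emph{Homological mirror symmetry for Batyrev mirror pairs}, arXiv:2406.05272.
\bibitem{GPS} S. Ganatra, T. Perutz, N. Sheridan, \emph{Mirror symmetry: from categories to curve counts}, arXiv:1510.03839.
\bibitem{GS} S. Ganatra, N. Sheridan, \emph{The cyclic open-closed map and variations of Hodge structures}, arXiv:2511.04498.
\bibitem{Ge} E. Getzler, \emph{Cartan homotopy formulas and the Gauss-Manin connection in cyclic homology}, Israel Math. Conf. Proc. 7 (1993).
\bibitem{Gil} H. Gillet, \emph{Riemann-Roch theorems for higher algebraic $K$-theory}, Adv. Math. 40 (1981).
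\bibitem{Gon} A. Goncharov, \emph{Volumes of hyperbolic manifolds and mixed Tate motives}, J. Amer. Math. Soc. 12 (1999).
\bibitem{GGK} M. Green, P. Griffiths, M. Kerr, \emph{N\'eron models and limits of Abel-Jacobi mappings}, Compos. Math. 146 (2010).
\bibitem{Han} S. Haney, \emph{Open enumerative mirror symmetry for lines in the mirror quintic}, arXiv:2411.07894.
\bibitem{Hug} K. Hugtenburg, \emph{Open Gromov-Witten invariants from the Fukaya category}, arXiv:2212.08345.
\bibitem{Jan} U. Jannsen, \emph{Deligne homology, Hodge-$D$-conjecture, and motives}, in Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988.
\bibitem{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer-Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341 (1973).
\bibitem{KO} N. Katz, T. Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. 8 (1968).
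\bibitem{Kel} B. Keller, \emph{On the cyclic homology of ringed spaces and schemes}, Doc. Math. 3 (1998).
\bibitem{Kon} M. Kontsevich, \emph{Homological algebra of mirror symmetry}, Proc. ICM (Z\"urich, 1994).
\bibitem{LW} G. Laporte, J. Walcher, \emph{Monodromy of an inhomogeneous Picard-Fuchs equation}, SIGMA 8 (2012), 056.
\bibitem{Lie} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).
\bibitem{LR} W. L\"uck, H. Reich, \emph{Detecting $K$-theory by cyclic homology}, Proc. London Math. Soc. 93 (2006).
\bibitem{Mor} D. Morrison, \emph{Mirror symmetry and rational curves on quintic threefolds: a guide for mathematicians}, J. Amer. Math. Soc. 6 (1993).
\bibitem{MW} D. Morrison, J. Walcher, \emph{D-branes and normal functions}, arXiv:0709.4028.
\bibitem{PSW} R. Pandharipande, J. Solomon, J. Walcher, \emph{Disk enumeration on the quintic 3-fold}, J. Amer. Math. Soc. 21 (2008).
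\bibitem{PVV} A. Petrov, D. Vaintrob, V. Vologodsky, \emph{The Gauss-Manin connection on the periodic cyclic homology}, arXiv:1711.02802.
\bibitem{Sei} P. Seidel, \emph{Fukaya categories and Picard-Lefschetz theory}, EMS, 2008.
\bibitem{She15} N. Sheridan, \emph{Homological mirror symmetry for Calabi-Yau hypersurfaces in projective space}, Invent. Math. 199 (2015).
\bibitem{She20} N. Sheridan, \emph{Formulae in noncommutative Hodge theory}, arXiv:1510.03795.
\bibitem{ST} J. Solomon, S. Tukachinsky, \emph{Relative quantum cohomology}, arXiv:1906.04795.
\bibitem{Syl} Z. Sylvan, \emph{Orlov and Viterbo functors in partially wrapped Fukaya categories}, arXiv:1908.02317.
\bibitem{Wal} J. Walcher, \emph{Opening mirror symmetry on the quintic}, arXiv:hep-th/0605162.
\bibitem{Wei} C. Weibel, \emph{The Hodge filtration and cyclic homology}, $K$-Theory 12 (1997).
\bibitem{Wit} E. Witten, \emph{Chern-Simons gauge theory as a string theory}, arXiv:hep-th/9207094.
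\bibitem{Zho} P. Zhou, \emph{Lagrangian skeleta of hypersurfaces in $(\CC^*)^n$}, Selecta Math. 26 (2020).
\end{thebibliography}

\end{document}
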